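\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hv}{H^{\mathbf v}}
\newcommand{\Hw}{H^{\mathbf w}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Eigenvector Distribution of Wigner Matrices:\\ A Short Proof by Sign Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

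\begin{abstract}
Knowles and Yin proved that the joint law of the edge eigenvalues and
eigenvectors of a generalized Wigner matrix depends asymptotically only on the
first two moments of the entries, provided that one of the two ensembles being
compared satisfies a level repulsion estimate. We give a short proof of this
theorem, using only the local semicircle law and the rigidity of eigenvalues.
The third-order terms in the Lindeberg replacement are odd under a change of sign
of one row and column. Since this change preserves two moments and affects fewer
than $N$ independent entries, those terms are negligible. The same derivative
bounds give the four-moment theorem for bulk eigenvectors.
\end{abstract}

\section{Introduction}

Near the spectral edge, the local statistics of a Wigner matrix are less
sensitive to the law of the entries than they are in the bulk. Tao and Vu
compared individual eigenvalues of two ensembles under four matching moments in
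the bulk \cite{TV1}, and under three at the edge \cite{TV2}. Erd\H{o}s, Yau and
Yin \cite{EYY} showed that two moments suffice for the extreme eigenvalues.
Knowles and Yin \cite{KY} extended the two-moment theorem to the joint law of
edge eigenvalues and eigenvectors, and proved a four-moment version in the bulk.
A four-moment theorem for eigenvectors was also obtained in \cite{TV3}.

The proof in \cite{KY} has two substantial parts. First, the eigenvector
components are approximated by integrals of the Green function against a smoothed
counting function. Second, these integrals are expanded in one matrix entry, and
the third-order terms are identified and shown to have small expectation. Later
work has developed both parts. Regularized eigenvalues and eigenvectors were
constructed in \cite{LLM,BL1}. Third-order terms were treated by
polynomialization and a parity argument in \cite{BKYY}, and by iterated cumulant
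expansions of terms with an unmatched index in \cite{SX1,SX2}. The recent edge
comparison theorem of \cite{BBS} starts from the integral representation of
\cite{KY}. A different, dynamical approach gives the Gaussian limit of
eigenvector components without moment matching; see \cite{BY,BL2}.

In this paper we prove the theorems of \cite{KY} without an integral
representation and without computing any third-order term. We differentiate the
eigenvalues and spectral projections themselves, and we dispose of the
third-order terms by a symmetry. Any number of eigenvalues and eigenvector
components are treated at once.

\subsection{Setup}

Let $H=(h_{ab})$ be a real symmetric or complex Hermitian $N\times N$ matrix.
The entries $h_{ab}$, $a\le b$, are independent and centred, with variances
$\sigma_{ab}^2$. We impose the following conditions on $B=(\sigma_{ab}^2)$, with
positive constants $\delta_\pm$ and $C_0$ independent of $N$.
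\begin{description}
\item[(A)] Every row of $B$ sums to $1$.
\item[(B)] The eigenvalue $1$ of $B$ is simple, and the others lie in
$[-1+\delta_-,1-\delta_+]$.
\item[(C)] $\sigma_{ab}^2\le C_0/N$ for all $a,b$.
\end{description}
Some variances may vanish. We also assume that, for a fixed $\vartheta>0$,
\begin{equation}\label{tail}
\P(|h_{ab}|>x\sigma_{ab})\le\vartheta^{-1}\exp(-x^\vartheta)\qquad(x\ge1).
\end{equation}
We fix $B$ and $\vartheta$, and call such an ensemble \emph{admissible}.
Admissibility is preserved if we change the signs of some entries, or replace
some entries by those of an independent admissible ensemble. Two ensembles
\emph{match to order $n$} at $(a,b)$ if they have the same moments
$\E\,\bar h_{ab}^{\,p}h_{ab}^{\,q}$ for $p+q\le n$. If no position is named, this
is required at all positions.

The eigenvalues of $H$ are $\lambda_1\le\dots\le\lambda_N$. We write $u_\alpha$
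for orthonormal eigenvectors and $P_\alpha=u_\alpha u_\alpha^*$; at a multiple
eigenvalue any measurable choice is allowed. The classical location
$\gamma_\alpha\in[-2,2]$ is defined by
$\frac1{2\pi}\int_{-2}^{\gamma_\alpha}\sqrt{4-x^2}\,\mathrm dx=\alpha/N$. Put
$\varphi=(\log N)^{\log\log N}$, so that $\varphi=N^{o(1)}$.

Fix $\rho>0$. In each of the two regimes we have a spacing $\Delta$, a parameter
$\Psi=(N\Delta)^{-1}$, and a set $\cI$ of eigenvalue indices:
\[
\begin{array}{llll}
\text{edge:}&\Delta=N^{-2/3},&\Psi=N^{-1/3},&
\cI=\{\alpha:\min(\alpha,N+1-\alpha)\le\varphi^\rho\};\\[3pt]
\text{bulk:}&\Delta=N^{-1},&\Psi=1,&
\cI=\{\alpha:\rho N\le\alpha\le(1-\rho)N\}.
\end{array}
\]

\begin{definition}[Level repulsion]\label{def:lr}
Let $\mathcal N(I)$ be the number of eigenvalues in $I$, and consider the bound
\begin{equation}\label{lr}
\P\bigl(\mathcal N([E-N^{-\eps}\Delta,\,E+N^{-\eps}\Delta])\ge2\bigr)
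\le N^{-\eps-\delta}.
\end{equation}
An ensemble has \emph{level repulsion at the edge} if, for every $C>0$ and every
sufficiently small $\eps>0$, there is $\delta>0$ such that \eqref{lr} holds for
large $N$ and all $|E+2|\le\varphi^C\Delta$. It has \emph{level repulsion in the
bulk} if, for every $\kappa>0$, the same is true for $|E|\le2-\kappa$.
\end{definition}

\subsection{Results}

Fix $k\ge1$. For $1\le l\le k$ choose $\alpha_l,\beta_l\in\cI$ and
$i_l,j_l\in\{1,\dots,N\}$. Set $x_\alpha=(\lambda_\alpha-\gamma_\alpha)/\Delta$
and
\[
X(H)=\bigl(x_{\beta_1},\dots,x_{\beta_k};\,
N\bar u_{\alpha_1}(i_1)u_{\alpha_1}(j_1),\dots,
N\bar u_{\alpha_k}(i_k)u_{\alpha_k}(j_k)\bigr)\in\R^k\times\C^k .
\]
Let $\theta:\R^k\times\C^k\to\R$ be continuously differentiable, with
\begin{equation}\label{theta}
|\theta(X)|+|\nabla\theta(X)|\le C_1(1+|X|)^{C_1}
\end{equation}
for some constant $C_1$.

\begin{theorem}[Universality of edge eigenvectors]\label{thm:edge}
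Consider the edge regime. Let $\Hv$ and $\Hw$ be admissible ensembles that match
to order two, and suppose that $\Hv$ has level repulsion at the edge. Then there
is $c>0$ such that, for large $N$ and uniformly in
$\alpha_l,\beta_l,i_l,j_l$,
\begin{equation}\label{main}
\bigl|\E\,\theta(X(\Hv))-\E\,\theta(X(\Hw))\bigr|\le N^{-c}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.6]{KY}, where three derivatives of $\theta$ are
controlled and the difference is shown to tend to zero. As in that statement,
level repulsion is assumed only for $\Hv$ and only near $-2$, while the indices
may lie near either edge.
\end{remark}

The next theorem contains \cite[Theorem 1.10]{KY}.

\begin{theorem}[Universality of bulk eigenvectors]\label{thm:bulk}
Consider the bulk regime. Let $\Hv$ and $\Hw$ be admissible ensembles that match
to order four off the diagonal and to order two on the diagonal. Suppose that
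$\Hv$ has level repulsion in the bulk. Then \eqref{main} holds, with the same
uniformity.
\end{theorem}

\subsection{Outline of the proof}

In a first step we multiply a mollification of $\theta(X)$ by a cutoff that
vanishes when a relevant eigenvalue is too close to another eigenvalue. The
result is a smooth function $F$ of the matrix. One recursion, \eqref{dR} below,
shows that at the edge its derivatives of positive order are of size $N^{-1/3}$,
up to a small power of $N$. There is an exception for the few rows that appear in
$X$.

In a second step we replace the entries one by one, as in Lindeberg's method (see
\cite{Cha}). The fourth-order terms contribute
$N^2\cdot N^{-2}\cdot N^{-1/3}$, which is small. The third-order terms appear to
contribute $N^2\cdot N^{-3/2}\cdot N^{-1/3}$, which is not. However, $F$ is
unchanged when row and column $a$ are multiplied by $-1$, so its third derivative
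in $h_{ab}$ changes sign. Thus twice the expectation of this derivative is the
difference of its expectations in two ensembles. These ensembles match to order
two and differ in one row only. A second Lindeberg replacement, along that row,
gains a factor $N\cdot N^{-3/2}=N^{-1/2}$, which is enough.

In a third step we remove the cutoff using level repulsion.

The first step follows Tao and Vu \cite{TV1,TV2,TV3}. Differentiating eigenvalues
and projections directly, and cutting off in
$\sum_{\beta\ne\alpha}(\lambda_\beta-\lambda_\alpha)^{-2}$, are their ideas. The
counting of off-diagonal resolvent entries comes from \cite{EYY,KY}, and the
transfer of level repulsion by comparison comes from \cite{KY}. The closest
precedents for the second step are the partial expectation over one row in
\cite{EYY,KY}, the parity argument of \cite[Section 7]{BKYY}, and the unmatched
indices of \cite{SX1,SX2}. All of these exploit the oddness of explicit products
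of resolvent entries. Our contribution is Lemma~\ref{lem:comp}, which obtains the
gain for an arbitrary sign-invariant function from bounds on its derivatives
alone. Its classical analogue is the vanishing of the first Edgeworth correction
for even test functions. We are not aware of an earlier use of it in this form.

\medskip\noindent
\textbf{Conventions.} We fix a small $\eps>0$ and put $K=N^\eps$. Constants $C$
may depend on $k,\rho,C_0,C_1,\delta_\pm,\vartheta$, but \emph{not on $\eps$}.
Constants $c>0$ may also depend on $\eps$ and on $\delta$ in \eqref{lr}. We
always take $N$ large. An event holds \emph{with high probability} if, for each
$D$, its probability is at least $1-N^{-D}$ for large $N$, uniformly over
admissible ensembles and over indices. By \eqref{tail} and (C),
\begin{equation}\label{entries}
\E|h_{ab}|^p\le C_pN^{-p/2},\qquad\text{and}\qquad
\max_{a,b}|h_{ab}|\le\tfrac12N^{-2/5}\ \text{ with high probability}.
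\end{equation}

\section{Local semicircle law and rigidity of eigenvalues}\label{sec:tools}

Everything in this section applies to both regimes. Let $G(z)=(H-z)^{-1}$, and
let $m(z)=\frac12(-z+\sqrt{z^2-4})$ be the Stieltjes transform of the semicircle
law. Recall that $|m|\le1$. The following is the only result on random matrices
that we quote.

\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{EYY}}]\label{thm:lsc}
There is $C_2=C_2(\vartheta,\delta_\pm,C_0)$ such that, for admissible $H$, the
following hold with high probability. For all $z=E+\ii\eta$ with $|E|\le5$ and
$\varphi^{C_2}/N\le\eta\le10$,
\begin{equation}\label{lsc}
\max_{a,b}|G_{ab}(z)-m(z)\delta_{ab}|
\le\varphi^{C_2}\Biggl(\sqrt{\frac{\im m(z)}{N\eta}}+\frac1{N\eta}\Biggr).
\end{equation}
For all $\alpha$,
\begin{equation}\label{rig}
|\lambda_\alpha-\gamma_\alpha|\le
\varphi^{C_2}\min(\alpha,N+1-\alpha)^{-1/3}N^{-2/3}.
\end{equation}
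\end{theorem}

By \eqref{rig}, with high probability $|x_\alpha|\le\varphi^C$ for
$\alpha\in\cI$. Taking $\eta=\varphi^{C_2}/N$ in
$|u_\alpha(a)|^2\le\eta\im G_{aa}(\lambda_\alpha+\ii\eta)$ gives
$N|u_\alpha(a)|^2\le\varphi^C$ with high probability. Since always
$|X|\le CN(1+\|H\|)$, it follows from \eqref{entries} that for every fixed $p$
\begin{equation}\label{moments}
\E(1+|X(H)|)^p\le\varphi^{C_p}.
\end{equation}

\subsection{Regular matrices}

For each $\alpha\in\cI$ we need the Green function at just one point,
$z_\alpha=\gamma_\alpha+\ii K\Delta$. Call a Hermitian matrix \emph{regular} if,
for all $\alpha\in\cI$ and $a\ne b$,
\begin{equation}\label{regular}
|G_{ab}(z_\alpha)|\le2\Psi,\qquad|G_{aa}(z_\alpha)|\le3,\qquad
\im G_{aa}(z_\alpha)\le K\Psi .
\end{equation}

\begin{lemma}\label{lem:reg}
Let $H$ be admissible. With high probability, $H+V$ is regular for every
Hermitian $V$ that has at most nine nonzero entries, each bounded by $N^{-2/5}$.
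\end{lemma}

\begin{proof}
We have $\im m(z_\alpha)\le|z_\alpha^2-4|^{1/2}\le C\sqrt K\,\Psi$ in both
regimes. Write $G=G(z_\alpha)$, and let $\|\cdot\|_\infty$ denote the largest
modulus of an entry. By \eqref{lsc}, with high probability
$\|G-m(z_\alpha)\|_\infty\le\varphi^CK^{-1/4}\Psi\le\Psi$, and hence
$\|G\|_\infty\le2$. For $G'=(H+V-z_\alpha)^{-1}$, the identity $G'-G=-GVG'$ gives
\[
\|G'-G\|_\infty\le18N^{-2/5}\bigl(2+\|G'-G\|_\infty\bigr).
\]
So $\|G'-G\|_\infty\le CN^{-2/5}\le\Psi$, and \eqref{regular} follows for $G'$.
\end{proof}

Consider a regular matrix and an index $\alpha\in\cI$ with $|x_\alpha|\le K$. Put
\[
t_\beta=(\lambda_\beta-\lambda_\alpha)/\Delta,\qquad\xi=-x_\alpha+\ii K .
\]
Then $K\le|\xi|\le2K$ and
$G(z_\alpha)=\Delta^{-1}\sum_\beta P_\beta/(t_\beta-\xi)$. The last bound in
\eqref{regular} reads
$\Delta^{-1}\sum_\beta|u_\beta(a)|^2/|t_\beta-\xi|^2\le\Psi$. Applying the
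Cauchy--Schwarz inequality, or summing over $a$, we obtain
\begin{equation}\label{ward}
\frac1\Delta\sum_\beta\frac{|u_\beta(a)u_\beta(b)|}{|t_\beta-\xi|^2}\le\Psi,
\qquad\qquad\sum_\beta\frac1{|t_\beta-\xi|^2}\le1 .
\end{equation}
We use these together with a consequence of the triangle inequality:
\begin{equation}\label{triangle}
\frac1{|t|}\le\frac{3K}{g\,|t-\xi|}\qquad\text{if }0<g\le1\text{ and }|t|\ge g .
\end{equation}

\subsection{Level repulsion for a given eigenvalue}

We measure the isolation of $\lambda_\alpha$ by
\[
y_\alpha=\sum_{\beta\ne\alpha}\frac{\Delta^2}{(\lambda_\beta-\lambda_\alpha)^2}.
\]
This is a continuous function of $H$ with values in $[0,\infty]$. It is finite
exactly when $\lambda_\alpha$ is simple.

\begin{lemma}\label{lem:gap}
Let $H$ be admissible and have level repulsion, and let $\eps$ be small enough.
Let $\alpha\in\cI$, with $\alpha\le N/2$ in the edge regime. Then
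$\P(y_\alpha>9K^4)\le N^{-c}$.
\end{lemma}

\begin{proof}
We may assume that $H$ is regular and $|x_\alpha|\le\varphi^C$. Put
$\ell=\Delta/K$. If another eigenvalue lies within $\ell$ of $\lambda_\alpha$,
then both lie in $[E-\ell,E+\ell]$ for some $E\in\gamma_\alpha+\ell\mathbb Z$
with $|E-\gamma_\alpha|\le\varphi^C\Delta$. There are at most $\varphi^CK$ such
$E$, and \eqref{lr} applies to each. So this event has probability at most
$\varphi^CN^{-\delta}$. On its complement, \eqref{triangle} with $g=1/K$ and
\eqref{ward} give $y_\alpha\le9K^4$.
\end{proof}

\section{Proof of Theorem \ref{thm:edge}}\label{sec:edge}

We first define the smooth observable; the definition is the same in both
regimes. Let $\cA=\{\alpha_l,\beta_l:l\le k\}$ and $J=\{i_l,j_l:l\le k\}$. Let
$\Theta$ be the convolution of $\theta$ with a standard mollifier on the scale
$1/K$. By \eqref{theta}, for $0\le n\le6$,
\begin{equation}\label{mollify}
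|\Theta(X)-\theta(X)|\le CK^{-1}(1+|X|)^{C_1},\qquad
|\nabla^n\Theta(X)|\le CK^n(1+|X|)^{C_1}.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and
vanishes outside $[-1,1]$, and put $\chi(\infty)=0$. Define
\begin{equation}\label{defF}
\omega_\alpha=\chi(x_\alpha/K)\,\chi(y_\alpha/K^5),\qquad
F=\Theta(X)\prod_{\alpha\in\cA}\omega_\alpha .
\end{equation}
Let $\Sigma_a$ be the identity matrix with its $a$-th diagonal entry replaced by
$-1$. Conjugation by $\Sigma_a$ fixes the eigenvalues and changes only the
$a$-th component of each eigenvector. Hence
\begin{equation}\label{sym}
F(\Sigma_aH\Sigma_a)=F(H)\qquad\text{for all }a\notin J .
\end{equation}

Next we say how derivatives are measured. Let $S\subset\{1,\dots,N\}$ with
$|S|\le3$. Let $\cV_S$ be the set of Hermitian matrices that vanish outside
$S\times S$ and have entries bounded by $1$. Write $\partial_V$ for the
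derivative in the direction $V$. For any smooth function $F$ on Hermitian
matrices, put
\[
D_S(H)=\sup\bigl|\partial_{V_1}\cdots\partial_{V_n}F(\widetilde H)\bigr| .
\]
The supremum is over $1\le n\le6$, over $V_1,\dots,V_n\in\cV_S$, and over
Hermitian $\widetilde H$ that agree with $H$ outside $S\times S$ and satisfy
$|\tilde h_{ab}|\le|h_{ab}|$ on $S\times S$. Finally, let
\[
\|F\|_S=\sup_{H\text{ admissible}}\bigl(\E D_S(H)^2\bigr)^{1/2},\qquad
M_0=\max_{S\cap J=\emptyset}\|F\|_S,\qquad M_1=\max_S\|F\|_S .
\]

\begin{lemma}[Derivative bounds]\label{lem:der}
In both regimes, the function \eqref{defF} is smooth and bounded, and it
satisfies $M_0\le K^C\Psi$ and $M_1\le K^C$.
\end{lemma}

\begin{lemma}[Two-moment comparison]\label{lem:comp}
Let $|J|\le2k$, and let $F$ be any bounded smooth function on Hermitian matrices
that satisfies \eqref{sym}. If the admissible ensembles $H$ and $H'$ match to
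order two, then
\[
|\E F(H)-\E F(H')|\le C\bigl(M_0+N^{-1/2}M_1\bigr).
\]
\end{lemma}

We deduce the theorem now and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Let $H$ be any admissible ensemble that matches $\Hv$ to order two. For small
enough $\eps$, the two lemmas give
\begin{equation}\label{compF}
|\E F(H)-\E F(\Hv)|\le K^CN^{-1/3}\le N^{-1/4}.
\end{equation}
This includes the case $F=\omega_\alpha$, where $\theta=1$ and $\cA=\{\alpha\}$.
We claim that for every such $H$
\begin{equation}\label{cutoff}
\E\bigl[1-\omega_\alpha(H)\bigr]\le N^{-c}\qquad(\alpha\in\cI).
\end{equation}
For $\alpha\le N/2$ and $H=\Hv$, this follows from \eqref{rig} and
Lemma~\ref{lem:gap}. By \eqref{compF} it then holds for $\alpha\le N/2$ and every
$H$. For $\alpha>N/2$, put $\alpha'=N+1-\alpha$. Then
$y_\alpha(H)=y_{\alpha'}(-H)$, so by \eqref{rig} we have
$\omega_\alpha(H)=\omega_{\alpha'}(-H)$ with high probability. The ensemble $-H$
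also matches $\Hv$ to order two, so the case already proved gives
\eqref{cutoff}.

Now use $0\le1-\prod_\alpha\omega_\alpha\le\sum_\alpha(1-\omega_\alpha)$. By
\eqref{mollify}, \eqref{moments} and the Cauchy--Schwarz inequality,
\begin{equation}\label{remove}
\E\bigl|\theta(X(H))-F(H)\bigr|\le\varphi^CK^{-1}
+\varphi^C\Bigl(\sum_{\alpha\in\cA}\E\bigl[1-\omega_\alpha(H)\bigr]\Bigr)^{1/2}
\le N^{-c}.
\end{equation}
Apply this to $\Hv$ and to $\Hw$, and combine it with \eqref{compF}.
\end{proof}

\subsection{Derivative bounds: proof of Lemma \ref{lem:der}}

Let $\cD$ be the closed set of Hermitian matrices with $|x_\alpha|\le K$ and
$y_\alpha\le K^5$ for all $\alpha\in\cA$. It lies in the open set where these
eigenvalues are simple, and $F$ is smooth on that open set. Since $F$ vanishes
off $\cD$, it is smooth everywhere. It is bounded because $|X|\le CN$ on $\cD$.
We need only estimate its derivatives on $\cD$.

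\medskip\noindent
\textbf{Step 1: the recursion.} Fix $\alpha\in\cA$ and keep the notation
$t_\beta$, $\xi$ of Section~\ref{sec:tools}. For small $\zeta\ne0$ we have the
Laurent expansion
\[
G(\lambda_\alpha+\Delta\zeta)=\sum_{p\ge0}\zeta^{p-1}R_p,\qquad
R_0=-\frac{P_\alpha}\Delta,\qquad
R_p=\frac1\Delta\sum_{\beta\ne\alpha}\frac{P_\beta}{t_\beta^p}\quad(p\ge1).
\]
For $p\ge2$ let $Y_p=\Delta\tr R_p=\sum_{\beta\ne\alpha}t_\beta^{-p}$, so that
$y_\alpha=Y_2$. For Hermitian $V$ we have
\begin{align}
\partial_Vx_\alpha&=-\tr(R_0V),\label{dx}\\
\partial_VR_p&=-\sum_{\substack{q,r\ge0\\ q+r=p+1}}R_qVR_r
-p\tr(R_0V)\,R_{p+1}&&(p\ge0),\label{dR}\\
\partial_VY_p&=-p\tr(R_{p+1}V)-p\tr(R_0V)\,Y_{p+1}&&(p\ge2).\label{dY}
\end{align}
Indeed, \eqref{dx} is the first-order perturbation formula
$\partial_V\lambda_\alpha=u_\alpha^*Vu_\alpha$. The matrix
$\mathcal G=G(\lambda_\alpha+\Delta\zeta)$ satisfies
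$\partial_V\mathcal G=-\mathcal GV\mathcal G
+(\partial_Vx_\alpha)\,\partial_\zeta\mathcal G$. Extracting the coefficient of
$\zeta^{p-1}$ by Cauchy's formula gives \eqref{dR}. Taking the trace of
\eqref{dR} gives \eqref{dY}, because $R_0R_q=R_qR_0=0$ and
$\Delta R_qR_r=R_{q+r}$ for $q,r\ge1$. Six derivatives of $x_\alpha$, $R_0$ and
$Y_2$ involve only $p\le8$, which we assume from now on.

\medskip\noindent
\textbf{Step 2: the size of the coefficients.} On $\cD$ we have
$|t_\beta|\ge K^{-5/2}$ for $\beta\ne\alpha$, and $|Y_p|\le Y_2^{p/2}\le K^C$.
Each of the matrices $R_0$, $R_1-G(z_\alpha)$ and $R_p$ with $p\ge2$ has the form
\[
\frac1\Delta\sum_\beta s_\beta P_\beta\qquad\text{with}\qquad
|s_\beta|\le\frac{K^C}{|t_\beta-\xi|^2}.
\]
For $\beta=\alpha$ the coefficient is $-1$, $1/\xi$ or $0$, and the bound holds
because $t_\alpha=0$ and $K\le|\xi|\le2K$. For $\beta\ne\alpha$ the coefficient is
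$0$, $-\xi/(t_\beta(t_\beta-\xi))$ or $t_\beta^{-p}$, and the bound follows from
\eqref{triangle} with $g=K^{-5/2}$. Thus, at a regular matrix in $\cD$,
\eqref{ward} and \eqref{regular} give
\begin{equation}\label{size}
|(R_p)_{ab}|\le K^C\Psi+3\cdot\mathbf 1(p=1,\ a=b).
\end{equation}

\medskip\noindent
\textbf{Step 3: counting small factors.} Fix $S$, and take all directions from
$\cV_S$. By \eqref{dx}--\eqref{dY}, every derivative of order at most six of
$x_\alpha$, $Y_2$ or $(R_0)_{ab}$ is a polynomial in the $Y_p$ and the entries of
the $R_p$. The degree, the coefficients and the number of terms are bounded.

Call the entry $(R_p)_{ab}$ \emph{small} if $p\ne1$, or if exactly one of $a,b$
belongs to $S$. At a regular matrix in $\cD$, all factors are bounded by $K^C$,
and small entries are bounded by $K^C\Psi$.

Every term in the derivative of a small entry contains a small entry. Indeed, the
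last term of \eqref{dR} contains an entry of $R_0$. The other terms are multiples
of $(R_q)_{aa'}(R_r)_{b'b}$ with $a',b'\in S$ and $q+r=p+1$. If $p\ne1$, then $q$
and $r$ are not both $1$. If $a\notin S$, the first factor is small, and if
$b\notin S$, the second is small. By the product rule, differentiation therefore
never lowers the number of small factors in a term.

Each term of \eqref{dx} and \eqref{dY} has a small factor. So the derivatives of
$x_\alpha$ and $y_\alpha$ of orders one to six are bounded by $K^C\Psi$. The
eigenvector observables are
\[
N\bar u_\alpha(i)u_\alpha(j)=-\Psi^{-1}(R_0)_{ji},\qquad i,j\in J .
\]
Since $(R_0)_{ji}$ is small, they and their derivatives are bounded by $K^C$. If
$S\cap J=\emptyset$, each term of
$\partial_V(R_0)_{ji}=-(R_0VR_1+R_1VR_0)_{ji}$ has two small factors. In that
case the derivatives of these observables of orders one to six are bounded by
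$K^C\Psi$.

\medskip
By \eqref{mollify} and the chain rule, at every regular matrix and for
$1\le n\le6$,
\[
|\partial_{V_1}\cdots\partial_{V_n}F|\le
\begin{cases}K^C\Psi&\text{if }S\cap J=\emptyset,\\ K^C&\text{in general.}\end{cases}
\]
By Lemma~\ref{lem:reg} and \eqref{entries}, the same bounds hold for $D_S(H)$
with high probability. Moreover $\|R_p\|\le K^CN$ on all of $\cD$, so the same
polynomial expressions show that $D_S(H)\le N^C$ for every $H$. Taking second
moments proves the lemma.\qed

\subsection{Comparison by sign changes: proof of Lemma \ref{lem:comp}}

We may assume $M_1<\infty$. For $e=\{a,b\}$, possibly with $a=b$, write
$H=H^e+H_e$, where $H_e$ contains the entries $(a,b)$ and $(b,a)$ and $H^e$
contains all the others. These two matrices are independent. For smooth $f$,
Taylor's formula gives
\begin{equation}\label{taylor}
f(H)=\sum_{s=0}^{n-1}\frac1{s!}\,\partial_{H_e}^sf(H^e)+\mathcal R_n,\qquad
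|\mathcal R_n|\le\sup_{0\le t\le1}\bigl|\partial_{H_e}^nf(H^e+tH_e)\bigr| .
\end{equation}
The expectation of the $s$-th term depends on the law of $h_{ab}$ only through
its moments of order $s$. For $f=F$ and $1\le n\le6$ we have
$|\mathcal R_n|\le|h_{ab}|^nD_e(H)$. By \eqref{entries} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{remainder}
\E|\mathcal R_n|\le CN^{-n/2}\|F\|_e .
\end{equation}
Call $e=\{a,b\}$ \emph{generic} if $a\ne b$ and $a,b\notin J$.

\medskip\noindent
\textbf{Step 1: changing the sign of one row.} Let $e=\{a,b\}$ be generic, and
let $W\in\cV_e$ be deterministic with zero diagonal. We show that for every
admissible $H$
\begin{equation}\label{key}
\bigl|\E\,\partial_W^3F(H^e)\bigr|\le C\bigl(N^{-1/2}M_0+N^{-3/2}M_1\bigr).
\end{equation}
Put $f(H)=\partial_W^3F(H^e)$. Since $\Sigma_aW\Sigma_a=-W$, the symmetry
\eqref{sym} gives $F(\Sigma_aH^e\Sigma_a+tW)=F(H^e-tW)$. Differentiating three
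times at $t=0$ yields $f(\Sigma_aH\Sigma_a)=-f(H)$. Therefore
\[
2\,\E f(H)=\E f(H)-\E f(\Sigma_aH\Sigma_a).
\]
We pass from $H$ to $\Sigma_aH\Sigma_a$ by changing the signs of the entries
$\{a,d\}$, $d\ne a$, one at a time. Every intermediate ensemble is admissible.
The step $d=b$ does not affect $f$. For any other $d$, expand $f$ in the entry
$\{a,d\}$ by \eqref{taylor} with $n=3$, before and after the sign change. The
variables $h_{ad}$ and $-h_{ad}$ match to order two, so the terms $s=0,1,2$ cancel
in expectation. Each remainder involves a sixth derivative of $F$ and is bounded
by $|h_{ad}|^3D_{\{a,b,d\}}$, evaluated at an intermediate ensemble. So this step
changes $\E f$ by at most $CN^{-3/2}\|F\|_{\{a,b,d\}}$. The norm is at most $M_0$
if $d\notin J$, and at most $M_1$ for the remaining values of $d$, of which there
are at most $2k$. Summing over $d$ proves \eqref{key}.

\medskip\noindent
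\textbf{Step 2: replacing all entries.} Take $H$ and $H'$ independent, and
replace the entries of $H$ by those of $H'$ one at a time. Every intermediate
ensemble is admissible. At each step we expand $F$ in the entry being replaced,
before and after the replacement. The terms $s=0,1,2$ cancel in expectation.

There are at most $CN$ non-generic $e$. For each we take $n=3$, and by
\eqref{remainder} the step costs at most $CN^{-3/2}M_1$.

For generic $e$ we take $n=4$, and the remainders cost at most $CN^{-2}M_0$. For
each of the two terms with $s=3$, we condition on the entry $h_{ab}$ and apply
\eqref{key} with $W=H_e/|h_{ab}|$; the term vanishes if $h_{ab}=0$. This bounds
its expectation by
\[
C\,\E|h_{ab}|^3\bigl(N^{-1/2}M_0+N^{-3/2}M_1\bigr)
\le C\bigl(N^{-2}M_0+N^{-3}M_1\bigr).
\]
There are fewer than $N^2$ generic $e$. The total cost is therefore at most
$C(M_0+N^{-1/2}M_1)$.\qed

\section{Eigenvectors in the bulk: proof of Theorem \ref{thm:bulk}}

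Define $F$ by \eqref{defF} with the bulk parameters. Lemma~\ref{lem:der} gives
$M_1\le K^C$. Replace the entries of $\Hv$ by those of $\Hw$ one at a time. Use
\eqref{taylor} with $n=5$ off the diagonal and $n=3$ on the diagonal. By the
moment assumptions, all terms except the remainders cancel in expectation. Hence,
by \eqref{remainder}, for small enough $\eps$
\[
|\E F(\Hv)-\E F(\Hw)|\le C\bigl(N^2\cdot N^{-5/2}+N\cdot N^{-3/2}\bigr)M_1
\le N^{-1/4}.
\]
The bound \eqref{cutoff} holds for $\Hv$ by \eqref{rig} and
Lemma~\ref{lem:gap}. The last display with $F=\omega_\alpha$ transfers it to
$\Hw$. So \eqref{remove} holds for both ensembles, and \eqref{main} follows.\qed

\end{document}
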